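# A least-squares proof of the isomorphism theorem for parabolic systems in Sobolev spaces of generalized smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Los, Mikhailets and Murach proved that a general Petrovskii parabolic initial-boundary-value problem is well posed in anisotropic Sobolev spaces whose smoothness is refined by a slowly varying function. We give a simpler proof of the full theorem from the same classical Sobolev input. The idea is that the least-squares solution operator at one Sobolev order is automatically bounded on every slowly varying refinement of that order. One elementary lemma, proved by summing two geometric series, replaces the theory of interpolation with a function parameter, the interpolation of subspaces, and the explicit lifting of the compatibility conditions.

## 1. Introduction

### Known results

Let $\Lambda$ send a solution of a parabolic problem to its right-hand side, boundary data and initial data. In anisotropic Sobolev spaces, $\Lambda$ is an isomorphism onto the data that satisfy the compatibility conditions. This is due to Agranovich and Vishik [1] and Solonnikov [14] for suitable integer orders, and to Zhitarashu for real orders outside a discrete set [5, Theorem 5.7].

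In spaces refined by a slowly varying function $\varphi$, the result was proved for systems with zero initial data by Los [9], for scalar problems by Los, Mikhailets and Murach [10], and for second-order systems by Diachenko and Los [4]. The general case is the main theorem of Los, Mikhailets and Murach [11, Theorem 5.1].

Their proof, the only one we know, deduces the theorem from the Sobolev case. It uses:

1. the theory of interpolation with a function parameter, including Peetre's criterion;
2. interpolation formulas for the refined spaces on the cylinder, its base and its lateral surface, quoted from four earlier works [11, Propositions 6.1 and 6.2];
3. a right inverse of the Cauchy data operator on the lateral surface that is independent of the order [10, Lemma 6.1];
4. a projector onto the compatible data, built from that right inverse, and the theorem on interpolation of complemented subspaces [11, Lemma 7.1 and Proposition 6.3].

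### What is new

Our contribution is a proof that quotes none of these four ingredients and no other result on spaces of generalized smoothness. It covers every order and every $\varphi$ treated in [11].

Suppose the Sobolev theorem is known at the order $s$. Then the least-squares operator
$$R=(\Lambda^*\Lambda)^{-1}\Lambda^*,$$
with the adjoint taken at order $s$, is a left inverse of $\Lambda$. It is defined on all data, compatible or not. In dyadic frequency blocks the matrix of $\Lambda$ decays exponentially away from the diagonal, and a Neumann series passes this property to $R$. Such a matrix stays bounded when a slowly varying weight is inserted, and the theorem follows. The form of the compatibility conditions plays no role.

At the noncritical orders with $2s\in\mathbb Z$ we apply the same lemma to the compatibility operator instead. The lemma also identifies the refined spaces on domains with weighted sequence spaces, which makes the critical orders immediate.

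Like [11], we quote the classical Sobolev theorem and do not reprove it. Section 2 states the theorem and the classical facts we use. The proof is in Sections 3 and 4.

### Origin of the tools

Part (a) of our lemma is a Schur-type estimate, and is an elementary special case of interpolation with a function parameter. Part (b) is a Hilbert space form of Shneiberg's stability theorem [12]; see also [7, Theorems 2.3 and 2.5]. The Neumann series argument is familiar from work on off-diagonal decay of inverse matrices [3, 6]. We prove both parts in full. The operator $I-K\Delta$ in Step 2 plays the role of the projector of [11], and Step 4 follows [11].

## 2. The theorem and the classical input

### 2.1. The problem

Let $G\subset\mathbb R^n$, $n\ge2$, be a bounded domain with smooth boundary $\Gamma$. For $\tau>0$ put
$$\Omega=G\times(0,\tau),\qquad S=\Gamma\times(0,\tau),\qquad \Pi=\mathbb R^{n-1}\times(0,\tau).$$
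Fix integers $N\ge2$ and $b,\varkappa_1,\dots,\varkappa_N\ge1$. Put $m=b(\varkappa_1+\dots+\varkappa_N)$ and fix integers $l_1,\dots,l_m$. The problem is
$$
\begin{aligned}
\sum_{k=1}^N A_{jk}u_k&=f_j &&\text{in }\Omega, && 1\le j\le N,\\
\sum_{k=1}^N B_{jk}u_k&=g_j &&\text{on }S, && 1\le j\le m,\\
\partial_t^ru_k|_{t=0}&=h_{k,r} &&\text{in }G, && 1\le k\le N,\quad 0\le r<\varkappa_k.
\end{aligned}
$$
We write it as $\Lambda u=(f,g,h)$.

Put $D_x=i\partial_x$ and give $D_x^\alpha\partial_t^\beta$ the weight $|\alpha|+2b\beta$. The differential operators $A_{jk}$ and $B_{jk}$ have weights at most $2b\varkappa_k$ and $l_j+2b\varkappa_k$, with coefficients in $C^\infty(\overline\Omega)$ and $C^\infty(\overline S)$ respectively. Let $A^\circ(x,t,\xi,p)$ and $B^\circ(x,t,\xi,p)$ be the matrix symbols formed by the terms of exactly these weights. We assume Petrovskii parabolicity:

- For some $\delta>0$, all $(x,t)\in\overline\Omega$ and all $\xi\in\mathbb R^n$, the roots $p$ of $\det A^\circ$ satisfy $\operatorname{Re}p\le-\delta|\xi|^{2b}$.
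- $A_{jk}=\delta_{jk}\partial_t^{\varkappa_k}+A'_{jk}$, where $A'_{jk}$ has order less than $\varkappa_k$ in $t$.
- For some $\delta_1\in(0,\delta)$ the following holds. Let $(x,t)\in\overline S$, let $\xi$ be tangent and $\nu$ the inward unit normal to $\Gamma$ at $x$, and let $\operatorname{Re}p\ge-\delta_1|\xi|^{2b}$ with $(\xi,p)\ne0$. Evaluate the symbols at $(x,t,\xi+\zeta\nu,p)$. Then the rows of $B^\circ\operatorname{adj}A^\circ$ are linearly independent modulo $\prod_{j=1}^m(\zeta-\zeta_j^+)$, where $\zeta_j^+$ are the roots of $\det A^\circ$ in the upper half-plane.

The first and third conditions enter only through Fact 3 below.

### 2.2. The spaces

Let $\mathcal M$ be the set of Borel functions $\varphi:[1,\infty)\to(0,\infty)$ such that $\varphi$ and $1/\varphi$ are bounded on compact intervals and $\varphi(cy)/\varphi(y)\to1$ as $y\to\infty$ for each $c>0$. We use only Potter's bound [2, Theorem 1.5.6]: for each $\delta>0$,
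$$\frac{\varphi(y)}{\varphi(z)}\le C_\delta\max\Bigl(\frac yz,\frac zy\Bigr)^{\delta}\qquad(y,z\ge1).\tag{1}$$

Let $\sigma>0$. On a Euclidean space, $H^{\sigma;\varphi}$ is defined by the norm $\|\rho^\sigma\varphi(\rho)\widehat w\|_{L^2}$. Here $\rho=(1+|\xi|^2+|\eta|^{1/b})^{1/2}$ for functions of $(x,t)$, and $\rho=(1+|\xi|^2)^{1/2}$ for functions of $x$ alone. We suppress the time order $\sigma/(2b)$ from the notation.

On $\Omega$, $\Pi$ and $G$, the space $H^{\sigma;\varphi}$ consists of restrictions and has the quotient norm. For $S$, fix charts $\theta_i:\mathbb R^{n-1}\to\Gamma$, $1\le i\le\lambda$, that cover $\Gamma$, and a subordinate smooth partition of unity $\chi_i$. Put
$$\iota g=\bigl((\chi_ig)(\theta_i(\cdot),\cdot)\bigr)_{i=1}^\lambda.$$
Then $H^{\sigma;\varphi}(S)$ consists of the $g\in L^2(S)$ with $\iota g\in H^{\sigma;\varphi}(\Pi)^\lambda$, with norm $\|\iota g\|$. Spaces on $\Gamma$ are defined in the same way.

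We omit $\varphi$ when $\varphi\equiv1$; these are the usual Sobolev spaces. By (1), there are continuous embeddings
$$H^{\sigma+\varepsilon}\subset H^{\sigma;\varphi}\subset H^{\sigma-\varepsilon}\qquad(0<\varepsilon<\sigma).$$

For Hilbert spaces $H_1\subset H_0$ with dense continuous embedding, let $J$ be the positive self-adjoint operator in $H_0$ with domain $H_1$ and $\|Ju\|_{H_0}=\|u\|_{H_1}$. As usual, $[H_0,H_1]_\theta$ is the domain of $J^\theta$. An isomorphism of pairs induces an isomorphism of these spaces [8, Chapter 1, Theorem 5.1].

We use two textbook facts about the usual Sobolev spaces.

**Fact 1** ([8, Chapter 1, §§7, 9, and Chapter 4, §2]). *Let $W\in\{\Omega,\Pi,G,S,\Gamma\}$, $M>0$ and $0<\theta<1$. Then $[L^2(W),H^M(W)]_\theta=H^{\theta M}(W)$ with equivalent norms.*

**Fact 2** ([13]; [8, Chapter 1, §§4, 9, and Chapter 4, §2]). *Multiplication by a smooth function preserves the Sobolev order, and $D_x^\alpha\partial_t^\beta$ lowers it by $|\alpha|+2b\beta$. Restriction from $\Omega$ to $S$, or from $G$ to $\Gamma$, lowers it by $1/2$. The trace $\partial_t^r|_{t=0}$ lowers it by $2br+b$. These maps are bounded whenever the resulting order is positive. For each fixed $\sigma>0$, the following map is onto:*
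$$H^\sigma(S)\to\bigoplus_{r\ge0,\ 2br+b<\sigma}H^{\sigma-2br-b}(\Gamma),\qquad g\mapsto(\partial_t^rg|_{t=0})_r.$$

Put $\sigma_0=\max\{0,l_1+1,\dots,l_m+1\}$. For $\sigma>\sigma_0$, the spaces of solutions and of data are
$$X^{\sigma;\varphi}=\bigoplus_{k=1}^NH^{\sigma+2b\varkappa_k;\varphi}(\Omega),$$
$$Y^{\sigma;\varphi}=H^{\sigma;\varphi}(\Omega)^N\oplus\bigoplus_{j=1}^mH^{\sigma-l_j-1/2;\varphi}(S)\oplus\bigoplus_{k=1}^N\bigoplus_{r=0}^{\varkappa_k-1}H^{\sigma+2b(\varkappa_k-r)-b;\varphi}(G).$$
By Fact 2, $\Lambda:X^\sigma\to Y^\sigma$ is bounded.

### 2.3. Compatibility conditions

For an operator $P=\sum c_{\alpha\beta}D_x^\alpha\partial_t^\beta$ and a sequence $w=(w_0,w_1,\dots)$ of functions on $G$, put
$$P^{(r)}w=\sum_{\alpha,\beta}\sum_{q=0}^r\binom rq(\partial_t^{r-q}c_{\alpha\beta})(\cdot,0)\,D_x^\alpha w_{\beta+q}.$$
This is $\partial_t^r(Pu)|_{t=0}$ when $w_\mu=\partial_t^\mu u|_{t=0}$. Data $F=(f,g,h)$ determine the formal initial derivatives $v_k=(v_{k,0},v_{k,1},\dots)$ by
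$$v_{j,\mu}=h_{j,\mu}\quad(\mu<\varkappa_j),\qquad v_{j,\varkappa_j+r}=\partial_t^rf_j|_{t=0}-\sum_k(A'_{jk})^{(r)}v_k.$$
Define
$$\Delta_{jr}F=\partial_t^rg_j|_{t=0}-\sum_kB_{jk}^{(r)}v_k\quad\text{on }\Gamma,\qquad e_{jr}=l_j+\tfrac12+(2r+1)b.$$

Let $F\in Y^\sigma$. By Fact 2 and induction, $v_{k,\mu}\in H^{\sigma+2b(\varkappa_k-\mu)-b}(G)$ as long as this order is positive. Each derivative occurring in $B_{jk}^{(r)}v_k$ then has Sobolev order at least $\sigma-e_{jr}+1/2$ on $G$. Hence
$$\Delta_{jr}:Y^\sigma\to H^{\sigma-e_{jr}}(\Gamma)\quad\text{is bounded for }\sigma>\max(\sigma_0,e_{jr}).\tag{2}$$

The set of *critical orders* is
$$E=\{e_{jr}:1\le j\le m,\ r\ge0\}\cap(\sigma_0,\infty)\subset\mathbb Z+\tfrac12.$$
For $s>\sigma_0$ with $s\notin E$, put
$$Q^{s;\varphi}=\{F\in Y^{s;\varphi}:\Delta_{jr}F=0\text{ whenever }e_{jr}<s\},$$
with the norm of $Y^{s;\varphi}$. For $s\in E$, choose any $\varepsilon\in(0,1/2)$ and put
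$$Q^{s;\varphi}=[Q^{s-\varepsilon;\varphi},Q^{s+\varepsilon;\varphi}]_{1/2}.$$
These are the spaces $\mathcal Q^{s,s/(2b);\varphi}$ of [11].

The only result we quote about parabolic equations is the one on which [11] also rests.

**Fact 3** ([5, Theorem 5.7]). *If $\sigma>\sigma_0$ and $2\sigma\notin\mathbb Z$, then $\Lambda:X^\sigma\to Q^\sigma$ is an isomorphism.*

We prove the following statement.

**Theorem** ([11, Theorem 5.1]). *For every real $s>\sigma_0$ and every $\varphi\in\mathcal M$, the map $\Lambda$ on $C^\infty(\overline\Omega)^N$ extends uniquely by continuity to an isomorphism*
$$\Lambda:X^{s;\varphi}\to Q^{s;\varphi}.$$

## 3. The lemma

A *dyadic scale* $U$ is a sequence of Hilbert spaces $U_0,U_1,\dots$. For $\sigma\in\mathbb R$ and $\varphi\in\mathcal M$, let $U^{\sigma;\varphi}$ be the space of sequences $u=(u_k)$, $u_k\in U_k$, with
$$\|u\|^2=\sum_{k\ge0}2^{2\sigma k}\varphi(2^k)^2\|u_k\|^2<\infty.$$
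A linear map $T$ between dyadic scales $U$ and $V$ is *bounded near $s$* if, for some $a>0$, it is bounded $U^{s-a}\to V^{s-a}$ and restricts to a bounded map $U^{s+a}\to V^{s+a}$.

**Lemma.** *Let $T$ be bounded near $s$, with $a$ as above.*

*(a) $T:U^{\sigma;\varphi}\to V^{\sigma;\varphi}$ is bounded whenever $|\sigma-s|<a$ and $\varphi\in\mathcal M$.*

*(b) If $T:U^s\to V^s$ is bounded below, there is a map $K$, bounded near $s$, such that $KT=I$ at all orders close to $s$. If $T:U^s\to V^s$ is onto, the same holds with $TK=I$.*

**Proof.** Multiplying the norms of $U_k$ and $V_k$ by $2^{sk}$, we may assume $s=0$.

(a) Let $T_{jk}:U_k\to V_j$ be the blocks of $T$. Boundedness at the orders $\pm a$ gives $2^{\pm aj}\|T_{jk}\|\le C2^{\pm ak}$, that is,
$$\|T_{jk}\|\le C2^{-a|j-k|}.$$
For $d\in\mathbb Z$, let $T_d$ be the $d$-th diagonal of $T$, obtained by keeping only the blocks with $j-k=d$. By (1),
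$$\|T_d\|_{U^{\sigma;\varphi}\to V^{\sigma;\varphi}}=\sup_{j-k=d}2^{\sigma d}\,\frac{\varphi(2^j)}{\varphi(2^k)}\,\|T_{jk}\|\le CC_\delta\,2^{-(a-|\sigma|-\delta)|d|}.\tag{3}$$
Take $0<\delta<a-|\sigma|$. Then $\sum_dT_d$ converges in operator norm. Its sum agrees with $T$ on finitely supported sequences. These are dense in $U^{\sigma;\varphi}$, and both operators are continuous from $U^{\sigma;\varphi}$ to $V^{-a}$. So the sum is $T$, which proves (a).

(b) We first draw two consequences from (3).

The isometries $(u_k)\mapsto(2^{\sigma k}u_k)$ from order $\sigma$ to order $0$ turn $T$ into $\sum_d2^{\sigma d}T_d$. This series converges in norm, uniformly for $|\sigma|\le a/2$. Thus, for any map bounded near $0$, *the norm at order $\sigma$ is continuous at $\sigma=0$.*

The adjoint of $T:U^0\to V^0$ is $T^*=\sum_dT_d^*$. The diagonals $T_d^*$ also satisfy the bound in (3), so this series defines $T^*$ as a bounded map at every order $|\sigma|<a$.

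Now suppose $T$ is bounded below at order $0$. Then $T^*T\ge cI$ on $U^0$ for some $c>0$. For small $\gamma>0$, the operator $L=I-\gamma T^*T$ therefore has norm less than $1$ on $U^0$. Since $L$ is bounded near $0$, its norm on $U^\sigma$ is less than $1$ for all small $|\sigma|$. At these orders
$$K=\gamma\sum_{i\ge0}L^iT^*$$
is bounded, and $KT=\sum_iL^i(I-L)=I$.

If $T$ is onto at order $0$, then $TT^*\ge cI$ on $V^0$. The same argument applies with $L=I-\gamma TT^*$ and $K=\gamma T^*\sum_iL^i$, and gives $TK=I$. ∎

## 4. Proof of the theorem

Fix $s>\sigma_0$ and $\varphi\in\mathcal M$. Only the spaces $X^{\sigma;\varphi}$ and $Y^{\sigma;\varphi}$ with $\sigma_0<\sigma<s+1$ will be needed. Choose $M$ larger than all Sobolev orders occurring in them.

### Step 1. The spaces form dyadic scales

On a Euclidean space, let $V_k$ consist of the $L^2$ functions whose Fourier transform vanishes outside $\{2^k\le\rho<2^{k+1}\}$. By (1), $H^{\sigma;\varphi}=V^{\sigma;\varphi}$.

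For $W\in\{\Omega,\Pi,G,S,\Gamma\}$, let $J$ be the operator associated with the pair $L^2(W)\supset H^M(W)$, with the norms scaled so that $J\ge1$. Let $U_W$ be the dyadic scale of the spectral subspaces of $J^{1/M}$ for the intervals $[2^k,2^{k+1})$. Fact 1 says that $H^\sigma(W)=U_W^\sigma$ for $0<\sigma<M$. We claim that for these $\sigma$,
$$H^{\sigma;\varphi}(W)=U_W^{\sigma;\varphi}\qquad(W=\Omega,\Pi,G,S)\tag{4}$$
with equivalent norms.

For $W=\Omega,\Pi,G$, the restriction map $V^\sigma\to U_W^\sigma$ is bounded and onto for all $0<\sigma<M$. By the Lemma, it is bounded $V^{\sigma;\varphi}\to U_W^{\sigma;\varphi}$ and has a bounded right inverse there. So $U_W^{\sigma;\varphi}$ is the space of restrictions, and its norm is equivalent to the quotient norm.

For $W=S$, the chart map $\iota:U_S^\sigma\to(U_\Pi^\sigma)^\lambda$ is bounded and bounded below for all $0<\sigma<M$. By the Lemma, $\iota$ and a left inverse $K$ are bounded between $U_S^{\sigma;\varphi}$ and $H^{\sigma;\varphi}(\Pi)^\lambda$. The bound for $\iota$ gives $U_S^{\sigma;\varphi}\subset H^{\sigma;\varphi}(S)$. Conversely, any $g\in H^{\sigma;\varphi}(S)$ lies in $H^{\sigma-\varepsilon}(S)$ for small $\varepsilon>0$, so $g=K\iota g\in U_S^{\sigma;\varphi}$. Both embeddings are continuous. This proves (4).

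Shifting the order by a constant $c$ amounts to multiplying the norm of the $k$-th block by $2^{ck}$. Finite direct sums are taken block by block. Hence $X^{\sigma;\varphi}$ and $Y^{\sigma;\varphi}$ are the spaces of two dyadic scales, and $\Lambda$ is bounded near $s$.

### Step 2. If $s\notin E$, then $\Lambda$ has a left inverse $R$ bounded near $s$

If $2s\notin\mathbb Z$, then $\Lambda:X^s\to Y^s$ is bounded below by Fact 3, and part (b) of the Lemma gives $R$.

Let $2s\in\mathbb Z$. For $\sigma$ near $s$, the space $Q^\sigma$ is the kernel of
$$\Delta=(\Delta_{jr})_{e_{jr}<s}:Y^\sigma\to\bigoplus_{e_{jr}<s}H^{\sigma-e_{jr}}(\Gamma).$$
The target is a dyadic scale by Step 1, and $\Delta$ is bounded near $s$ by (2). Since $\Delta(0,g,0)=(\partial_t^rg_j|_{t=0})_{j,r}$, Fact 2 shows that $\Delta$ is onto at order $s$. Part (b) of the Lemma gives a right inverse $K$ bounded near $s$. (If there are no conditions, take $\Delta=K=0$.)

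For small $\varepsilon\in(0,1/2)$, the operator $I-K\Delta$ maps $Y^{s\pm\varepsilon}$ boundedly into $Q^{s\pm\varepsilon}$. Fact 3 applies at both orders. The two inverses of $\Lambda$ agree on $Q^{s+\varepsilon}$, because $\Lambda$ is injective on $X^{s-\varepsilon}$. Therefore
$$R=\Lambda^{-1}(I-K\Delta)$$
is bounded near $s$. Since $\Delta\Lambda=0$, we have $R\Lambda=I$.

### Step 3. The theorem for $s\notin E$

By part (a) of the Lemma, the maps
$$\Lambda:X^{s;\varphi}\to Y^{s;\varphi},\qquad R:Y^{s;\varphi}\to X^{s;\varphi}$$
are bounded. Choose $\varepsilon>0$ so small that $R\Lambda=I$ on $X^{s-\varepsilon}$, that $[s-\varepsilon,s]\subset(\sigma_0,\infty)\setminus E$, and that $2(s-\varepsilon)\notin\mathbb Z$. The compatibility conditions at $s$ and $s-\varepsilon$ coincide. By Fact 3,
$$Q^{s;\varphi}=Y^{s;\varphi}\cap Q^{s-\varepsilon}=Y^{s;\varphi}\cap\Lambda X^{s-\varepsilon}.$$
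Hence $\Lambda$ maps $X^{s;\varphi}$ into $Q^{s;\varphi}$. Conversely, every $F\in Q^{s;\varphi}$ equals $\Lambda u$ for some $u\in X^{s-\varepsilon}$, and then $u=RF\in X^{s;\varphi}$. So $\Lambda:X^{s;\varphi}\to Q^{s;\varphi}$ is an isomorphism, and its inverse is the restriction of $R$.

### Step 4. The theorem for $s\in E$

Let $0<\varepsilon<1/2$. Since $\sigma_0\in\mathbb Z$ and $E\subset\mathbb Z+\frac12$, both $s-\varepsilon$ and $s+\varepsilon$ exceed $\sigma_0$ and lie outside $E$. By the case already proved, $\Lambda$ is an isomorphism of the pair $(X^{s-\varepsilon;\varphi},X^{s+\varepsilon;\varphi})$ onto the pair $(Q^{s-\varepsilon;\varphi},Q^{s+\varepsilon;\varphi})$. It therefore maps $[X^{s-\varepsilon;\varphi},X^{s+\varepsilon;\varphi}]_{1/2}$ isomorphically onto $Q^{s;\varphi}$.

In the dyadic norms of Step 1, the operator $J$ of the first pair multiplies the $k$-th block by $2^{2\varepsilon k}$. The domain of $J^{1/2}$ is thus $X^{s;\varphi}$. This gives the required isomorphism, and shows that $Q^{s;\varphi}$ does not depend on $\varepsilon$.

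Finally, for every $s>\sigma_0$, the isomorphism is a restriction of the Sobolev operator $\Lambda$, so it agrees with the original map on $C^\infty(\overline\Omega)^N$. This set is dense in $X^{s;\varphi}$, because Schwartz functions are dense in each $H^{\sigma;\varphi}(\mathbb R^{n+1})$. The continuous extension is therefore unique. ∎

## References

1. M. S. Agranovich and M. I. Vishik, *Elliptic problems with a parameter and parabolic problems of general type*, Russian Math. Surveys 19 (1964), no. 3, 53–157.
2. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
3. S. Demko, W. F. Moss and P. W. Smith, *Decay rates for inverses of band matrices*, Math. Comp. 43 (1984), 491–499.
4. O. Diachenko (A. Dyachenko) and V. Los, *Some problems for Petrovskii parabolic systems in generalized Sobolev spaces*, J. Elliptic Parabol. Equ. 8 (2022); arXiv:2103.16474.
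5. S. D. Eidelman and N. V. Zhitarashu, *Parabolic Boundary Value Problems*, Birkhäuser, 1998.
6. S. Jaffard, *Propriétés des matrices « bien localisées » près de leur diagonale et quelques applications*, Ann. Inst. H. Poincaré Anal. Non Linéaire 7 (1990), 461–476.
7. N. Kalton and M. Mitrea, *Stability results on interpolation scales of quasi-Banach spaces and applications*, Trans. Amer. Math. Soc. 350 (1998), 3903–3922; arXiv:math/9709210.
8. J.-L. Lions and E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vols. I and II, Springer, 1972.
9. V. M. Los, *Systems parabolic in Petrovskii's sense in Hörmander spaces*, Ukr. Mat. Zh. 69 (2017), no. 3, 365–380.
10. V. Los, V. Mikhailets and A. Murach, *Parabolic problems in generalized Sobolev spaces*, Commun. Pure Appl. Anal. 20 (2021); arXiv:1907.04283.
11. V. Los, V. Mikhailets and A. Murach, *Matrix parabolic problems in Sobolev spaces of generalized smoothness*, arXiv:2605.03967 (2026).
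12. I. Ya. Shneiberg, *Spectral properties of linear operators in interpolation families of Banach spaces*, Mat. Issled. 9 (1974), no. 2, 214–229.
13. L. N. Slobodetskii, *Generalized Sobolev spaces and their application to boundary problems for partial differential equations*, Leningrad. Gos. Ped. Inst. Uchen. Zap. 197 (1958), 54–112.
14. V. A. Solonnikov, *On boundary value problems for linear parabolic systems of differential equations of general form*, Trudy Mat. Inst. Steklov 83 (1965), 3–163.
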